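\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\def\ra{\rightarrow}
\def\bC{{\mathbb C}}
\def\bF{{\mathbb F}}
\def\bH{{\mathbb H}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cI{{\mathcal I}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\Hom{\mathrm{Hom}}
\def\Ker{\mathrm{Ker}}
\def\Sing{\mathrm{Sing}}
\def\diag{\mathrm{diag}}
\def\tr{\mathrm{tr}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\title{Rigidity of modular symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the representations of $\SL_2(\bQ)$ that are finitely presented over $\SL_2(\bZ)$: up to finite-dimensional terms, they are induced from the Borel subgroup. We deduce that no such module captures the modular forms of weight~1 or the Maass forms with eigenvalue $1/4$. For finitely presented modules, this answers a question of Kontsevich, Pestun and Tschinkel.
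\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $k$ be a field and $\Gamma=\SL_2(\bZ)$. Fix two distinct primes $p,q$ and a group $G$ with
$$
\SL_2(\bZ[1/pq])\subseteq G\subseteq \GL_2(\bQ).
$$
A \emph{module} will be a $k[G]$-module, with no topology. The words \emph{finitely generated} and \emph{finitely presented} will refer to its restriction to $k[\Gamma]$.

Let $B\subset G$ be the stabilizer of $\infty\in\bP^1(\bQ)$. For a finite-dimensional representation $W$ of $B$, put
$$
\cI(W):=k[G]\otimes_{k[B]}W=\bigoplus_{x\in\bP^1(\bQ)}W_x .
$$
Since $G=\Gamma B$, this module is finitely presented.

\begin{exam}
\label{exam:st}
Let $G=\SL_2(\bQ)$. The module of modular symbols, or Steinberg module, is defined by the exact sequence
$$
0\ra \mathrm{St}\ra k[\bP^1(\bQ)]\ra k\ra 0.
$$
Its finite presentation, due to Manin \cite{manin}, makes the Hecke operators in weight 2 computable. Let $\mathcal F_2$ be the span of the characteristic functions of rational cones in $\bR^2$, modulo functions supported on finitely many rays. Recording the jumps of a function gives
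$$
0\ra k\ra \mathcal F_2\ra k[\text{rational rays}]\ra k\ra 0,
$$
where $k[\text{rational rays}]=\cI(W)$ with $\dim(W)=2$. For $k=\bQ$, the coinvariants of $\mathcal F_2$ under suitable congruence subgroups are the spaces of equivariant birational symbols of surfaces, introduced in \cite{KPT}.
\end{exam}

Starting from $\mathcal F_2$ and its analogs for $\GL_n$, Kontsevich, Pestun and Tschinkel proposed an algebraic theory of automorphic forms, in which such modules replace Harish-Chandra modules. They raised two questions \cite[Section 9]{KPT}:
\begin{itemize}
\item[(Q1)] Which other $\GL_n(\bQ)$-modules are finitely generated, or even perfect, over $\GL_n(\bZ)$? They also ask this for complexes.
\item[(Q2)] Does the Hecke spectrum of some finitely generated $\SL_2(\bQ)$-module capture the forms of weight 1 and the Maass forms with Laplace eigenvalue $1/4$?
\end{itemize}
A module as in (Q2), defined over $\bQ$, would prove the conjectured algebraicity of Hecke eigenvalues of these Maass forms. They suggested looking for it among distributions on $\bR^2$ of degree $-1$.

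\begin{rema}
\label{rema:fp}
In characteristic zero, a finitely generated module is finitely presented if and only if it is perfect over $\Gamma$, and if and only if its homology is finite-dimensional for all subgroups of finite index in $\Gamma$ (see Section~\ref{sect:half}).
\end{rema}

Our main result says that the pattern of Example~\ref{exam:st} is the only one. It settles (Q1) for perfect modules and $n=2$.

\begin{theo}
\label{thm:main}
A module $M$ is finitely presented if and only if there is an exact sequence of modules
\begin{equation}
\label{eqn:main}
0\ra V\ra M\stackrel{\partial}{\longrightarrow}\cI(W)\ra V'\ra 0
\end{equation}
with $V$, $V'$ and $W$ finite-dimensional.
\end{theo}

The statement is false for the group $\SL_2(\bZ[1/p])$, and it is false for finitely generated modules (Examples~\ref{exam:one} and \ref{exam:wild}).

For the rest of the introduction, $G=\SL_2(\bQ)$ and $k=\bC$. We view a homomorphism $\chi:\bQ^\times\ra\bC^\times$ as a character of $B$, via the upper left entry. For $j\ge 0$, put
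$$
\chi_j(s):=s^j,\qquad V_j:=\mathrm{Sym}^j(\bC^2),\qquad D_j:=\Ker\big(\cI(\chi_j)\ra V_j\big).
$$
Thus $D_0=\mathrm{St}$. In general, $D_j$ is the module of splines of degree $j$ and class $C^{j-1}$ on $\bP^1(\bR)$, with rational knots, modulo polynomials.

\begin{coro}
\label{coro:simple}
Every finitely presented module has finite length over $G$. Its simple constituents belong to the list
$$
V_j,\qquad D_j\quad (j\ge 0),\qquad \cI(\chi)\quad(\chi\ne\chi_0,\chi_1,\ldots).
$$
\end{coro}

The list matches the finite-dimensional representations, the discrete series and the principal series of $\SL_2(\bR)$. Nothing in it corresponds to the limits of discrete series, where weight 1 lives.

For a prime $\ell\nmid N$, let $T_\ell$ be the Hecke operator on $H_i(\Gamma(N),M)$ given by the matrices in $\Gamma\,\diag(\ell,\ell^{-1})\,\Gamma$ that are congruent to 1 modulo $N$. We write its eigenvalues as
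\begin{equation}
\label{eqn:eigen}
\ell\,(z_\ell+z_\ell^{-1})+\ell-1 .
\end{equation}
Let $\pi$ be a cuspidal automorphic representation of $\GL_2$ over $\bQ$, and $z_\ell$ the ratio of its Satake parameters at $\ell$. We say that $\pi$ \emph{occurs} in $M$, in degree $i$, if for some $N$ there is a nonzero class in $H_i(\Gamma(N),M)$ with eigenvalues \eqref{eqn:eigen} for almost all $\ell$. This depends only on $\pi$ up to twist by characters.

\begin{theo}
\label{thm:spectrum}
Let $M$ be finitely presented. Apart from holomorphic forms of weight $\ge 2$, only finitely many cuspidal representations occur in $M$, up to twist. In particular, $M$ misses all but finitely many twist classes of cusp forms of weight $1$ and of Maass cusp forms with eigenvalue $1/4$.
\end{theo}

There are infinitely many twist classes of each kind, so (Q2) has a negative answer for perfect modules. The same holds for complexes, in each degree (Remark~\ref{rema:complex}). Finitely many exceptions must be allowed, since any one system $(z_\ell)$ can be built into a character $\chi$.

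For modules that are only finitely generated, our answer to (Q2) is partly conditional. Let $\sigma_\ell$ be the unitary representation of $\Gamma$ on functions on $\bP^1(\bF_\ell)$ with sum zero. The following strong convergence property is an open problem, which goes back to Buck \cite{buck} (see \cite{magee}, \cite{vH} for background):
\begin{itemize}
\item[(SC)] for all $f\in\bC[\Gamma]$, the number $\limsup_{\ell\ra\infty}\|\sigma_\ell(f)\|$ is at most the norm of $f$ in the regular representation of $\Gamma$.
\end{itemize}

\begin{theo}
\label{thm:fg}
Let $M$ be finitely generated.
\begin{enumerate}
\item Suppose that $M$ consists of distributions on $\bR^2$, homogeneous of degree $-1$, each of them locally square-integrable outside finitely many lines through $0$. Then $M$ is finitely presented, and Theorem~\ref{thm:spectrum} applies.
\item Suppose that {\rm (SC)} holds. Then the conclusion of Theorem~\ref{thm:spectrum} holds for $M$ in degree $0$.
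\end{enumerate}
\end{theo}

A positive answer to (Q2) would therefore disprove (SC). We do not treat $n\ge 3$.

We know of no earlier results on (Q1) or (Q2); the papers \cite{HKT} and \cite{zhang} concern the groups of symbols themselves. Maass forms have a cohomological interpretation with coefficients in spaces of analytic functions \cite{BLZ}, but these spaces are not finitely generated. The simplicity of $\mathrm{St}$ is a case of a theorem of Putman and Snowden \cite{PS}; the point of Corollary~\ref{coro:simple} is that the list is complete. When $G=\SL_2(\bZ[1/pq])$ and $M=k[G/H]$, with $\Gamma$ acting freely on $G/H$, Theorem~\ref{thm:main} amounts to the nonexistence of certain lattices $H$ in $\SL_2(\bQ_p)\times\SL_2(\bQ_q)$. That case also follows from Margulis superrigidity \cite{margulis}.

The text is divided into two parts. Part 1 contains the proof of Theorem~\ref{thm:main}. A geodesic between two cusps splits $M$ into two halves, up to finite-dimensional errors, in the sense used by Tate \cite{tate}. The stabilizer of the geodesic contains $\bZ^2$, and this allows us to make the splitting canonical. The step is an algebraic relative of cocycle rigidity for abelian groups of higher rank \cite{KS}. From the canonical splittings we define the singular support of a vector, show that it is a finite set of cusps, and obtain $\partial$. Part 2 contains the proofs of Corollary~\ref{coro:simple} and Theorems~\ref{thm:spectrum} and \ref{thm:fg}.

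\

\centerline{\bf Part 1}

\section{Half-planes}
\label{sect:half}

The commutator subgroup $F\subset\Gamma$ is free of rank 2 and has index 12. Finite generation and finite presentation can be tested over $F$, and submodules of free $k[F]$-modules are free \cite{cohn}, \cite{lewin}. Hence a finitely generated submodule of a finitely presented module is finitely presented. It follows that finitely presented modules are closed under kernels, cokernels and extensions. They include the finite-dimensional modules and the modules $\cI(W)$. This proves the ``if'' part of Theorem~\ref{thm:main}.

If $M=k[F]^r/R$, then $R$ is free and $H_1(F,M)=\Ker(R_F\ra k^r)$. This space is finite-dimensional exactly when $R$ has finite rank. In characteristic zero, a $k[\Gamma]$-module that is free over $k[F]$ is projective. These two observations give Remark~\ref{rema:fp}.

From now until the end of the proof of Theorem~\ref{thm:main}, $M$ is finitely presented. For subspaces $L,L'\subseteq M$, we write
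$$
L\sim L'
$$
if $L\cap L'$ has finite codimension in both. This equivalence relation is compatible with finite sums and intersections.

The group $\GL_2(\bQ)$ acts by isometries on the hyperbolic upper half-plane $\bH$, extending its action on $\bP^1(\bR)$. Put
$$
X:=\Gamma i\subset\bH,\qquad u:=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
$$
The set $X$ is closed and discrete, and it misses a horoball at every rational point. Therefore:
\begin{itemize}
\item[(F)] $X$ has only finitely many points within a given distance of a geodesic with rational endpoints, and only finitely many in an ideal triangle with rational vertices.
\end{itemize}

Fix a finite-dimensional subspace $M_0$ generating $M$ over $\Gamma$. For $Z\subseteq\bH$, put
$$
M_Z:=\sum_{\gamma\in\Gamma,\ \gamma i\in Z}\gamma M_0 ,
$$
and write $M_z$ for $M_{\{z\}}$. We have $\gamma M_Z=M_{\gamma Z}$ for $\gamma\in\Gamma$.

An \emph{arc} $I$ is a connected component of the complement of two distinct rational points in $\bP^1(\bR)$. The other component is denoted by $I'$. Let $\bH_I$ be the closed hyperbolic half-plane adjacent to $I$, and put
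$$
M_I:=M_{\bH_I}.
$$

\begin{lemm}
\label{lemm:half}
Let $I$ be an arc.
\begin{enumerate}
\item $M=M_I+M_{I'}$, and $M_I\cap M_{I'}$ is finite-dimensional.
\item If a rational point divides $I$ into arcs $I_1,I_2$, then $M_I\sim M_{I_1}+M_{I_2}$.
\item For $g\in G$ there is a constant $c$ such that
$$
gM_z\subseteq\sum_{z'\in X,\ \mathrm{dist}(z',gz)\le c}M_{z'},\quad\text{for all } z\in X.
$$
Moreover, $gM_I\sim M_{gI}$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The first claim is clear. Write $k[\Gamma]\otimes M_0=P_+\oplus P_-$, where $P_+$ is the sum of the $\gamma\otimes M_0$ with $\gamma i\in\bH_I$, and $P_-$ is the sum of the others. The image of $P_+$ in $M$ is $M_I$. The image of $P_-$ has finite codimension in $M_{I'}$, by (F).

The kernel of $P_+\oplus P_-\ra M$ is spanned by the $\Gamma$-translates of finitely many relations. By (F), all but finitely many of these translates lie in $P_+$ or in $P_-$. If $x_+\in P_+$ and $x_-\in P_-$ have the same image, then $x_+$ is a combination of the $P_+$-components of the translates. Only finitely many of these components have a nonzero image in $M$.

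(2) The half-plane $\bH_I$ is the union of $\bH_{I_1}$, $\bH_{I_2}$ and an ideal triangle.

(3) The double coset $\Gamma g\Gamma$ is a finite union of cosets $\Gamma g_j$. Choose $c$ so that each $g_jM_0$ lies in the sum of the $M_{z'}$ with $\mathrm{dist}(z',g_ji)\le c$. For $\gamma\in\Gamma$, write $g\gamma=\gamma'g_j$ and translate by $\gamma'$. This proves the inclusion. By (F), it shows that $gM_I$ lies in the sum of $M_{gI}$ and a finite-dimensional space. Now apply the same to $g^{-1}$ and $gI$.
\end{proof}

\section{Canonical splittings}
\label{sect:split}

For an arc $I$, let $T_I$ be the group of elements of $G\cap\SL_2(\bQ)$ that have positive eigenvalues and fix both endpoints of $I$. We have $gT_Ig^{-1}=T_{gI}$ for $g\in G$. After a change of coordinate by a rational matrix of positive determinant, $I=(0,\infty)$, and $t\in T_I$ acts by $z\mapsto\lambda(t)z$. This defines an embedding
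$$
\lambda:T_I\hookrightarrow\bQ^\times_{>0}.
$$

Its image contains $p^n$ and $q^n$, for some $n\ge 1$. Indeed, let $e$ be a rational idempotent matrix whose eigenlines are the endpoints of $I$. The matrix $s^{-1}+(s-s^{-1})e$ lies in $\SL_2(\bZ[1/pq])$ whenever $s\in p^{\bZ}q^{\bZ}$ is congruent to 1 modulo the part of the denominator of $e$ prime to $pq$. In particular, $\lambda(T_I)$ is dense in $\bR_{>0}$.

The group algebra
$$
A_I:=k[T_I]
$$
is a commutative domain. We will often use that a torsion-free $A_I$-module has no nonzero finite-dimensional subspace stable under an element $t\ne 1$ of $T_I$.

\begin{lemm}
\label{lemm:torsion}
The $A_I$-torsion submodule of $M$ is finite-dimensional.
\end{lemm}

\begin{proof}
We use a coordinate as above. Let $J=(-1,1)$, so that $\bH_J=\{|z|\le 1\}$. Let $\Sigma\subset T_I$ be a finite set on which $\lambda<1$. We claim that there is a finite set $Z\subset X$ such that, for all finite-dimensional subspaces $L\subseteq M$,
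\begin{equation}
\label{eqn:contract}
L\subseteq\sum_{t\in\Sigma}tL\quad\Longrightarrow\quad L\subseteq M_J+M_Z .
\end{equation}

Choose $c$ as in Lemma~\ref{lemm:half}(3), for all $t\in\Sigma$ at once. For $z,z'\in X$, draw an arrow $z\ra z'$ if $\mathrm{dist}(z',tz)\le c$ for some $t\in\Sigma$. Finitely many arrows leave each point, and
$$
|z'|\le\lambda(t)\big(|z|+(e^c-1)\im z\big).
$$
For $\epsilon>0$, the sector $\{\im z\ge\epsilon|z|\}$ lies within bounded distance of the geodesic from $0$ to $\infty$. By (F), there are thus a finite set $Z_0\subset X$ and a number $\theta<1$ such that
$$
|z'|\le\theta|z|\quad\text{for all arrows } z\ra z' \text{ with } z\notin Z_0 .
$$
Let $Z$ be the set of points of modulus $>1$ that can be reached from $Z_0$ by a path of length $\ge 0$. We may assume that the path does not return to $Z_0$. After its first step the moduli decrease geometrically, so its length is bounded. Hence $Z$ is finite.

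Suppose that $L\subseteq\sum tL$, and choose a finite set $Z_1\subset X$ with $L\subseteq M_{Z_1}$. By iteration, $L$ lies in the sum of the $M_z$, where $z$ runs over the endpoints of paths of length $n$ starting in $Z_1$. For large $n$, such a path either meets $Z_0$ or ends at a point of modulus $\le 1$. This proves \eqref{eqn:contract}. The coordinate $-1/z$ gives the same statement for sets $\Sigma$ on which $\lambda>1$, with $J'$ in place of $J$.

Let $f\in A_I$ be nonzero, and suppose that $fm=0$. Dividing $f$ by its term with the largest value of $\lambda$, we see that \eqref{eqn:contract} applies to $L=km$, with $\Sigma$ depending only on $f$. We do the same with the smallest value, and obtain
$$
\Ker(f)\subseteq(M_J+M_Z)\cap(M_{J'}+M_{Z'}),
$$
with $Z,Z'$ finite. By Lemma~\ref{lemm:half}(1), $\Ker(f)$ is finite-dimensional.

Finally, fix $t\ne 1$ in $T_I$. The space $L=\Ker(f)$ satisfies $L=tL=t^{-1}L$. Using $\Sigma=\{t\}$ and $\Sigma=\{t^{-1}\}$, we can choose $Z$ and $Z'$ independently of $f$.
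\end{proof}

\begin{prop}
\label{prop:split}
There is a unique $A_I$-submodule $R(I)\subseteq M$ such that
$$
R(I)\sim M_{I'}\quad\text{and}\quad M/R(I)\ \text{is torsion-free}.
$$
We have $gR(I)=R(gI)$, for all $g\in G$.
\end{prop}

\begin{proof}
If $R_1,R_2$ are two such submodules, the image of $R_1$ in $M/R_2$ is a finite-dimensional $A_I$-submodule, hence zero. This gives uniqueness. Equivariance follows from uniqueness and Lemma~\ref{lemm:half}(3).

Let $K$ be the fraction field of $A_I$, and
$$
\iota:M\ra M_K:=K\otimes_{A_I}M
$$
the natural map. Its kernel is finite-dimensional, by Lemma~\ref{lemm:torsion}. The operators
$$
d_t(\phi):=t\phi-\phi t,\qquad t\in T_I,
$$
on $\Hom_k(M,M_K)$ commute with each other and preserve the subspace $\mathcal E=M_K\otimes_kM^*$ of maps of finite rank.

Choose multiplicatively independent $x,y\in T_I$. We claim that the Koszul sequence
\begin{equation}
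\label{eqn:koszul}
0\ra\mathcal E\xrightarrow{(d_x,\,d_y)}\mathcal E\oplus\mathcal E\xrightarrow{(d_y,\,-d_x)}\mathcal E
\end{equation}
is exact. First replace $M_K$ by the polynomial ring $k[x,y]$. On $k[x,y]\otimes M^*$, the operator $d_x=x\otimes1-1\otimes x^*$ is injective, with cokernel $k[y]\otimes M^*$. On this cokernel, $d_y$ is injective. So the sequence is exact in this case. Now tensor it over $k[x,y]$ with $M_K$, which is flat, being a vector space over $k(x,y)$.

Choose a complement $C\subseteq M_I$ to $M_{I'}$ in $M$, and let $\varpi$ be the projection onto $C$ with kernel $M_{I'}$. By Lemma~\ref{lemm:half}, for $t\in T_I$ the subspace
$$
(C\cap t^{-1}C)\oplus(M_{I'}\cap t^{-1}M_{I'})
$$
has finite codimension in $M$. The commutator $t\varpi-\varpi t$ vanishes on it, so $d_t(\iota\varpi)\in\mathcal E$. By \eqref{eqn:koszul}, there is a $\phi\in\mathcal E$ with
$$
d_x(\phi)=d_x(\iota\varpi),\qquad d_y(\phi)=d_y(\iota\varpi).
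$$
Put $\rho:=\iota\varpi-\phi$. For every $t\in T_I$, the map $d_t(\rho)$ lies in $\mathcal E$ and is killed by $d_x$ and $d_y$, so it vanishes. Thus $\rho:M\ra M_K$ is $A_I$-linear, and
$$
R(I):=\Ker(\rho)\sim\Ker(\iota\varpi)\sim\Ker(\varpi)=M_{I'}
$$
has the required properties.
\end{proof}

\section{Singular support}
\label{sect:sing}

We say that $m\in M$ is \emph{regular on} $I$ if $m\in R(I)$. For $M=\mathcal F_2$, this means that $m$ has no jumps in $I$. The next two lemmas show that regularity is always a local property.

\begin{lemm}
\label{lemm:restrict}
If $J\subseteq I$ are arcs, then $R(I)\subseteq R(J)$.
\end{lemm}

\begin{proof}
Passing through an intermediate arc, we may assume that $I$ and $J$ share an endpoint. Using $\Gamma$, we move it to $\infty$. We treat the case
$$
J=(-\infty,y),\qquad I=(-\infty,x),\qquad y<x;
$$
the other one is its mirror image.

Choose $t\in T_J$ acting by $z\mapsto y+\mu(z-y)$, with $\mu>1$ an integer. Then
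$$
t^nI=(-\infty,\ y+\mu^n(x-y)),\qquad n\ge 0,
$$
and these endpoints fall into finitely many classes modulo $\bZ$. So there are finitely many arcs $I_l=(-\infty,x_l)$, with $x_l\ge y$, such that every $t^nI$ equals some $u^jI_l$, with $j\ge 0$.

We have $R(I_l)\sim M_{I_l'}\subseteq M_{J'}$. Choose a finite set $Z$ with $R(I_l)\subseteq M_{J'}+M_Z$ for all $l$. Since $\bH_{J'}=\{\re z\ge y\}$, we get
$$
\sum_{n\ge 0}t^nR(I)\ \subseteq\ M_{J'}+\sum_{j\ge 0}M_{Z+j}\ \sim\ M_{J'}\ \sim\ R(J).
$$
The image of the left side in $M/R(J)$ is finite-dimensional and stable under $t$. Hence it is zero.
\end{proof}

\begin{lemm}
\label{lemm:glue}
If an arc $I$ is the union of arcs $I_1$ and $I_2$, then
$$
R(I)=R(I_1)\cap R(I_2).
$$
\end{lemm}

\begin{proof}
One inclusion is Lemma~\ref{lemm:restrict}. For the other, we may assume that, in a suitable coordinate,
$$
I=(0,\infty),\quad I_1=(0,b),\quad I_2=(a,\infty),\qquad 0<a<b.
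$$
Choose a rational $c\in(a,b)$, and put $J_1=(0,c)$, $J_2=(c,\infty)$. By Lemma~\ref{lemm:half}, and since $M_{I'}\subseteq M_{J_2'}$,
$$
R(J_1)\cap R(J_2)\sim(M_{I'}+M_{J_2})\cap M_{J_2'}=M_{I'}+(M_{J_2}\cap M_{J_2'})\sim R(I).
$$
Thus $R(J_1)\cap R(J_2)$ has finite-dimensional image in $M/R(I)$.

Let $m\in R(I_1)\cap R(I_2)$. There are infinitely many $t\in T_I$ with $c/b<\lambda(t)<c/a$. For these, $tI_1\supseteq J_1$ and $tI_2\supseteq J_2$, so $tm\in R(J_1)\cap R(J_2)$. The images of the vectors $tm$ in $M/R(I)$ are therefore linearly dependent. This means that the image of $m$ is torsion, hence zero.
\end{proof}

Next we study the behavior near a cusp. Note that points of $X$ have rational real parts.

\begin{lemm}
\label{lemm:cusp}
There is an integer $d\ge 1$ such that, for all $z\in X$, every element of $M_z$ is regular on $(-\infty,\re z-d)$ and on $(\re z+d,\infty)$.
\end{lemm}

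\begin{proof}
We treat the second arc; the first is symmetric. Let $I=(0,\infty)$ and $v=u^{-1}$. By Lemma~\ref{lemm:restrict},
$$
vR(I)=R((-1,\infty))\subseteq R(I),
$$
so $v$ induces an endomorphism of $\bar M:=M/R(I)$. Let $Q\subseteq\bar M$ be the image of $M_{I'}$. It has finite dimension, say $n$. Since $\bH_{I'}=\{\re z\le 0\}$, the space $Q$ is stable under $v$, and each element of $\bar M$ is sent into $Q$ by some power of $v$.

Put $Q_0:=v^nQ$. Then $vQ_0=Q_0$, and each element of $\bar M$ is sent into $Q_0$ by all large powers of $v$. The element $t=\diag(p,p^{-1})\in T_I$ satisfies $tv=v^{p^2}t$. For large $j$, we obtain
$$
tQ_0=tv^jQ_0=v^{jp^2}tQ_0\subseteq Q_0 .
$$
As $\bar M$ is torsion-free, $Q_0=0$. In other words,
$$
M_{I'}\subseteq u^nR(I)=R((n,\infty)).
$$
Translating by $\lceil\re z\rceil$, we get the claim with $d=n+1$.
\end{proof}

Define the \emph{singular support}
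$$
\Sing(m)\subseteq\bP^1(\bR)
$$
as the complement of the union of the arcs on which $m$ is regular. It is closed, and $\Sing(gm)=g\,\Sing(m)$ for $g\in G$. By Lemma~\ref{lemm:restrict}, the vectors whose singular support avoids a given point form a subspace.

\begin{prop}
\label{prop:finite}
For every $m\in M$, the set $\Sing(m)$ is a finite subset of $\bP^1(\bQ)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lemm:cusp}, singular supports do not accumulate at $\infty$, and hence not at any rational point. By compactness, it remains to show that $\xi\notin\Sing(m)$ for every irrational $\xi$. We first move $\xi$ to a point with very good rational approximations.

Choose $r$ with $p^{2r}>2(d+1)$. There are infinitely many coprime pairs $(a,b)$ with $b^2|\xi-a/b|<1$. We keep infinitely many of them that are congruent to each other modulo $p^{2r}$. Choose $\gamma\in\Gamma$ sending their common class to that of $(1,0)$, and put
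$$
g:=\diag(p^r,p^{-r})\,\gamma\in G,\qquad \xi':=g\xi .
$$
Then $g$ sends the column vector $(a,b)$ to $p^r(a',b')$, with $a',b'$ coprime integers. If $(c_1,c_2)$ is the bottom row of $g$, then
$$
b'^2\left|\xi'-\frac{a'}{b'}\right|=p^{-2r}\,b^2\left|\xi-\frac ab\right|\cdot\frac{|c_1a/b+c_2|}{|c_1\xi+c_2|}<\frac1{d+1}
$$
for large $|b|$. Moreover, $|b'|\ra\infty$.

Let $\delta\in\Gamma$ have bottom row $(b',-a')$, so that
$$
|\delta z-\delta\infty|=\frac1{b'^2\,|z-a'/b'|}.
$$
In particular, $|\delta\xi'-\delta\infty|>d+1$. Choose a finite set $Z\subset X$ with $gm\in M_Z$. For large $|b'|$, we have $|\delta z-\delta\infty|<1$ for all $z\in Z$, and therefore $|\delta\xi'-\re\delta z|>d$. Since $\delta gm\in M_{\delta Z}$, Lemma~\ref{lemm:cusp} gives $\delta g\xi\notin\Sing(\delta gm)$.
\end{proof}

\section{The boundary map}
\label{sect:boundary}

\begin{lemm}
\label{lemm:B}
A representation $W$ of $B$ that is finitely generated over $k[u^{\pm1}]$ is finite-dimensional.
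\end{lemm}

\begin{proof}
Let $r$ be the rank of $W$ over $k[u^{\pm1}]$. Its rank over $k[u^{\pm p^2}]$ is $p^2r$. As $u$ and $u^{p^2}$ are conjugate in $B$, these ranks agree, and $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $x\in\bP^1(\bQ)$, put
$$
W_x:=M/\{m\mid x\notin\Sing(m)\},\qquad W:=W_\infty .
$$
The group $G$ permutes these spaces, and their direct sum is $\cI(W)$. By Proposition~\ref{prop:finite}, the projections define a homomorphism of modules
$$
\partial:M\ra\cI(W).
$$

We show that $W$ is finite-dimensional. Let $I=(0,1)$. The subspace $R(I')\sim M_I$ maps to zero in $W$, because $\infty\in I'$. The strip $Z=\{0\le\re z\le 1\}$ is the union of $\bH_I$ and an ideal triangle, so $M_Z$ has finite-dimensional image in $W$. The translates $u^jM_Z$ span $M$, and Lemma~\ref{lemm:B} applies.

Next, let $m\in\Ker(\partial)$, so that $\Sing(m)$ is empty. Choose rational points $0=x_0<x_1<\dots<x_n=1$, with $n\ge 2$, so close together that $m$ is regular on each $(x_{j-1},x_{j+1})$. By Lemma~\ref{lemm:glue}, $m$ is regular on $I$. In the same way, it is regular on $I'$. Hence
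$$
\Ker(\partial)\subseteq R(I)\cap R(I')\sim M_{I'}\cap M_I
$$
is finite-dimensional.

Finally, the cokernel $V'$ of $\partial$ is finitely presented. By what we have just proved, there is a homomorphism $\partial':V'\ra\cI(W')$ with finite-dimensional kernel. Consider the composition
$$
\beta:\cI(W)\ra V'\ra\cI(W').
$$
A finite-dimensional $u$-stable subspace of $\cI(W')$ is supported at $\infty$, since all other orbits of $u$ in $\bP^1(\bQ)$ are infinite. Thus $\beta(W_\infty)\subseteq W'_\infty$, and by equivariance $\beta(W_x)\subseteq W'_x$ for all $x$. We have $\beta\partial=0$, and the component of $\partial$ at $\infty$ is surjective. It follows that $\beta(W_\infty)=0$, so $\beta=0$ and $\partial'=0$. Therefore $V'$ is finite-dimensional.
\end{proof}

The following examples show that the hypotheses are needed. Let $H\subset G$ be a nonabelian free subgroup of infinite index, and $E\ne 0$ a finite-dimensional representation of $H$. Since $B$ is solvable, $H$ has no finite orbit in $\bP^1(\bQ)$. So every homomorphism
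$$
k[G]\otimes_{k[H]}E\ra\cI(W)
$$
vanishes, and the module on the left admits no sequence \eqref{eqn:main}.

\begin{exam}
\label{exam:one}
In this example only, $G=\SL_2(\bZ[1/p])$. It is an amalgam $\Gamma*_{\Gamma_0(p)}\Gamma'$, with $\Gamma'\simeq\Gamma$ \cite[II.1.4]{serre}. Both $\Gamma$ and $\Gamma'$ are free $\Gamma_0(p)$-sets with $p+1$ orbits. Identifying them, we obtain a $G$-set $G/H$ on which $\Gamma$ and $\Gamma'$ act simply transitively. The group $H$ acts freely on the tree of the amalgam, and the quotient has 2 vertices and $p+1$ edges. So $H$ is free of rank $p$. The module $k[G/H]$ is free of rank 1 over $k[\Gamma]$, but admits no sequence \eqref{eqn:main}.
\end{exam}

\begin{exam}
\label{exam:wild}
Let $G=\SL_2(\bQ)=\bigcup_{n\ge1}\Gamma g_n$. Choose arcs $I_n^\pm$ with pairwise disjoint closures. Take a hyperbolic element of $\Gamma$ with repelling point in $g_nI_n^-$ and attracting point in $I_n^+$, and let $\gamma_n$ be a high power of it. Then $h_n=\gamma_ng_n$ maps the complement of $I_n^-$ into $I_n^+$. By ping-pong, the $h_n$ freely generate a group $H$, and $G=\Gamma H$. For every $E$ as above, the module $k[G]\otimes_{k[H]}E$ is finitely generated, but admits no sequence \eqref{eqn:main}.
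\end{exam}

\

\centerline{\bf Part 2}

\section{Simple modules}
\label{sect:simple}

From now on, $G=\SL_2(\bQ)$ and $k=\bC$. Let $u_x$ and $\bar u_x$, for $x\in\bQ$, be the upper and lower unipotent matrices with off-diagonal entry $x$, and let $U=\{u_x\}$. The first lemma is well known.

\begin{lemm}
\label{lemm:fd}
A finite-dimensional representation of $B$ is a successive extension of characters $\chi$. A finite-dimensional representation of $G$ is a direct sum of modules $V_j$.
\end{lemm}

\begin{proof}
In $B$, the element $u_x$ is conjugate to $u_x^{n^2}$, for all $n\ge 1$. So its eigenvalues are permuted by all maps $\zeta\mapsto\zeta^{n^2}$, and must equal 1. The abelian group $U$ thus has a nonzero fixed vector, and $B/U$ is abelian. This gives the first claim.

Since $x\mapsto\log(u_x)$ is additive, $u_x$ acts by a polynomial in $x$. In a representation of $G$, so does $\bar u_x$. The identity
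$$
\begin{pmatrix}a&b\\c&d\end{pmatrix}=u_{(a-1)/c}\ \bar u_c\ u_{(d-1)/c}
$$
shows that matrix coefficients are given by regular functions on $\{c\ne0\}$, and hence on all rational translates of this open set. Rational points are Zariski dense, so these functions glue, and the representation is algebraic.
\end{proof}

As in \cite{PS}, we study submodules through ideals of $\bC[U]$.

\begin{lemm}
\label{lemm:sub}
The module $\cI(\chi)$ is simple, unless $\chi=\chi_j$ for some $j\ge0$. The only proper nonzero submodule of $\cI(\chi_j)$ is $D_j$.
\end{lemm}

\begin{proof}
The quotient of $\cI(\chi)$ by its summand at $\infty$ is $\bC[U]$. Diagonal matrices act on it by conjugation, up to scalars. The image of a nonzero submodule is a nonzero ideal, stable under these conjugations. The ring $\bC[U]$ is the directed union of the rings $\bC[u_{1/n^2}^{\pm1}]$. So there is a polynomial $f\ne 0$ such that the ideal contains $f(u_{1/n^2})$ for one $n$, and hence for all $n$. The codimension of the ideal is then at most $\deg(f)$.

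Thus every quotient of $\cI(\chi)$ by a nonzero submodule is a finite sum of modules $V_j$. It remains to note that
$$
\Hom_G(\cI(\chi),V_j)=\Hom_B(\chi,V_j)
$$
has dimension 1 if $\chi=\chi_j$, and is zero otherwise.
\end{proof}

The functor $\cI$ is exact. Corollary~\ref{coro:simple} now follows from Theorem~\ref{thm:main} and Lemmas~\ref{lemm:fd} and \ref{lemm:sub}.

\section{Hecke spectrum}
\label{sect:hecke}

We work with the dual spaces
$$
H^i(\Gamma(N),M^*)=H_i(\Gamma(N),M)^*,\qquad i=0,1,
$$
and we may assume that $N\ge 3$. For finitely presented $M$ they are finite-dimensional, and the $T_\ell$ commute. Given a short exact sequence of such modules, a system of eigenvalues occurring in one of them also occurs in one of the other two, in some degree.

\begin{lemm}
\label{lemm:eis}
A system of eigenvalues in $H^i(\Gamma(N),\cI(\chi)^*)$ is given by \eqref{eqn:eigen} with
$$
z_\ell=\chi(\ell)\,\psi(\ell)\,\ell^{2i-1},
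$$
for a Dirichlet character $\psi$ modulo $N$.
\end{lemm}

\begin{proof}
The space $\cI(\chi)^*$ consists of the functions $\phi$ on $\bQ^2\setminus 0$ with $\phi(sv)=\chi(s)\phi(v)$. Such a function is $\Gamma(N)$-invariant if and only if its values on primitive integral vectors depend only on their classes modulo $N$. Decompose the invariants under $(\bZ/N\bZ)^\times$. In the component of a character $\psi$, we have $\phi(v_1)=\psi(c)\phi(v_0)$ whenever $v_0,v_1$ are primitive and $cv_1\equiv v_0\pmod N$.

The operator $T_\ell$ is a sum over $\ell^2+\ell$ cosets $\Gamma(N)g$, indexed by $\bP^1(\bZ/\ell^2\bZ)$. For a primitive $v_0$, write $gv_0=\ell^ev_1$, with $v_1$ primitive. The values $e=1,0,-1$ are taken $1$, $\ell-1$ and $\ell^2$ times, respectively. Since $g\equiv1\pmod N$, we have $\phi(gv_0)=w^e\phi(v_0)$, where $w=\chi(\ell)\psi(\ell)$. So $T_\ell$ acts on this component by
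$$
w+(\ell-1)+\ell^2w^{-1},
$$
which is the claim for $i=0$.

For $i=1$, let $U_x\simeq\bQ$ be the unipotent group fixing $x\in\bP^1(\bQ)$. Restrict a class to $\Gamma(N)\cap U_x$, take its component at $x$, and extend the resulting homomorphism linearly to $U_x$. As $B$ acts on $U$ through $\chi_2$, this defines a $G$-equivariant map
$$
\varinjlim_NH^1(\Gamma(N),\cI(\chi)^*)\ra\cI(\chi\chi_2)^* .
$$
By Shapiro's lemma, it is injective at each level. The claim follows from the case $i=0$.
\end{proof}

The same computation shows that any given system $(z_\ell)$ occurs in $\cI(\chi)$, where $\chi(\ell)=\ell z_\ell$ and $\chi(-1)=1$. We now check that a single $\chi$ cannot account for infinitely many cusp forms.

Let $\pi$ be a unitary cuspidal representation of $\GL_2$, and $a_\ell=a_\ell(\pi)$ the sum of its Satake parameters at an unramified prime. Then
\begin{equation}
\label{eqn:az}
|a_\ell|^2=z_\ell+z_\ell^{-1}+2 .
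\end{equation}
For a sequence $(b_\ell)$, indexed by almost all primes, and for $s>1$ close to 1, put
$$
\langle b_\ell\rangle_s:=\Big(\log\frac1{s-1}\Big)^{-1}\sum_\ell b_\ell\,\ell^{-s}.
$$
We use three known facts:
\begin{itemize}
\item the Satake parameters have modulus at most $\ell^{7/64}$ \cite{kim};
\item as $s\ra1$,
\begin{equation}
\label{eqn:moments}
\langle|a_\ell|^2\rangle_s\ra1,\qquad\langle|a_\ell|^4\rangle_s=O(1),
\end{equation}
by this bound and Rankin--Selberg theory \cite{JS} for $\pi$ and its adjoint lift \cite{GJ};
\item the numbers $|a_\ell|$, for almost all $\ell$, determine $\pi$ up to twist \cite[Section 4.1]{ram}.
\end{itemize}

\begin{lemm}
\label{lemm:bessel}
Let $(c_\ell)$ be nonzero complex numbers. There are only finitely many primitive Dirichlet characters $\psi$ such that the system $z_\ell=c_\ell\psi(\ell)$ agrees, for almost all $\ell$, with that of a cuspidal representation.
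\end{lemm}

\begin{proof}
Let $\psi_1,\ldots,\psi_r$ be distinct such characters, with $r\ge1$, and let $\pi_1,\ldots,\pi_r$ be corresponding unitary representations. By \eqref{eqn:az},
$$
|c_\ell|+|c_\ell|^{-1}\le|a_\ell(\pi_1)|^2+4 .
$$
Hence the number
$$
C:=\limsup_{s\ra1}\big\langle(|c_\ell|+|c_\ell|^{-1})^2\big\rangle_s,
$$
which depends only on $(c_\ell)$, is finite. Put $S_\ell=\sum_j\psi_j(\ell)$. By Dirichlet's theorem, $\langle|S_\ell|^2\rangle_s\ra r$. By \eqref{eqn:az} and \eqref{eqn:moments},
$$
\big\langle c_\ell S_\ell+c_\ell^{-1}\bar S_\ell\big\rangle_s=\sum_{j=1}^r\big\langle|a_\ell(\pi_j)|^2-2\big\rangle_s\ra-r .
$$
The Cauchy--Schwarz inequality gives $r^2\le Cr$, i.e., $r\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
By Theorem~\ref{thm:main} and Lemma~\ref{lemm:fd}, every system occurring in $M$ occurs in one of finitely many modules $V_j$ and $\cI(\chi)$. By the Eichler--Shimura isomorphism, a system occurring in $V_j$ either belongs to a holomorphic cusp form of weight $j+2$, or is Eisenstein, with $z_\ell=\psi(\ell)\ell^{j+1}$.

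With Lemma~\ref{lemm:eis}, we obtain finitely many sequences $(c_\ell)$ such that every system occurring in $M$, other than those of holomorphic cusp forms of weight $\ge2$, has the form $z_\ell=c_\ell\psi(\ell)$. By Lemma~\ref{lemm:bessel}, only finitely many of these are cuspidal, and each of those determines a single twist class.
\end{proof}

\begin{exam}
Every non-Galois cubic field gives a dihedral cusp form. It has weight 1 if the field has a complex place, and is a Maass form with eigenvalue $1/4$ otherwise. We have $z_\ell=1$ exactly when $\ell$ splits completely, so nonisomorphic fields give distinct twist classes. A finitely presented module detects only finitely many cubic fields.
\end{exam}

\begin{rema}
\label{rema:complex}
Let $C$ be a complex of modules which, over $\Gamma$, is quasi-isomorphic to a bounded above complex of finitely generated projective modules, as in \cite[Section 9]{KPT}. Its homology modules are finitely presented, and $H_n(\Gamma(N),C)$ is an extension of $H_1(\Gamma(N),H_{n-1}(C))$ by $H_0(\Gamma(N),H_n(C))$. So Theorem~\ref{thm:spectrum} holds for $C$, in each fixed degree $n$.
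\end{rema}

\section{Finitely generated modules}
\label{sect:fg}

Let $\gamma_1,\gamma_2$ be free generators of $F$. For a finite-dimensional subspace $L$ of a representation of $\Gamma$, put
\begin{align*}
e(L):=&\ \dim(L)-\sum_{j=1}^2\dim(L\cap\gamma_j^{-1}L)\\
=&\ \sum_{j=1}^2\dim(L+\gamma_jL)-3\dim(L).
\end{align*}
We call the representation \emph{expanding} if $e(L)\ge0$ for all $L$.

This property passes to subrepresentations. It also passes to extensions: if $L'$ is the intersection of $L$ with a subrepresentation and $L''$ is its image in the quotient, the second formula gives $e(L)\ge e(L')+e(L'')$. Finally, it passes to arbitrary products, since $L+\gamma_1L+\gamma_2L$ injects into a finite subproduct.

\begin{lemm}
\label{lemm:expanding}
A finitely generated expanding representation $M$ of $\Gamma$ is finitely presented.
\end{lemm}

\begin{proof}
We may assume that $M$ is infinite-dimensional. Exhaust it by finite-dimensional subspaces $L_0\subsetneq L_1\subsetneq\cdots$, where $L_0$ generates $M$ over $F$ and
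$$
L_{n+1}=L_n+\bC v_n,\qquad v_n\in\gamma_j^{\pm1}L_n,
$$
for some $j$ and some sign. Let $P_n$ be the quotient of $\bC[F]\otimes L_n$ by the relations
$$
\gamma_j\otimes w=1\otimes\gamma_jw,\qquad w\in L_n\cap\gamma_j^{-1}L_n,\quad j=1,2.
$$
Then $M=\varinjlim P_n$, and $e(L_n)$ is the number of generators of $P_n$ minus the number of relations.

In passing from $P_n$ to $P_{n+1}$, we add one generator $v_n$, one relation expressing it through the old generators, and $e(L_n)-e(L_{n+1})$ further relations. So the nonnegative integers $e(L_n)$ do not increase. Once they are constant, the maps $P_n\ra P_{n+1}$ are isomorphisms.
\end{proof}

A unitary representation is \emph{tempered} if it is weakly contained in the regular representation. This property is preserved by restriction to closed subgroups and by induction, and it holds for all unitary representations of amenable groups \cite[Appendices F, G]{BHV}. The idea of deriving expansion of dimensions from a unitary structure appears in \cite{LZ}; we need a sharp bound.

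\begin{lemm}
\label{lemm:tempered}
A tempered representation $\mathcal H$ of $\Gamma$ is expanding.
\end{lemm}

\begin{proof}
The reduced $C^*$-algebra of $F$ acts on $\mathcal H$. By Arveson's extension theorem, this action extends to a unital completely positive map $\Phi$ from bounded operators on $L^2(F)$ to bounded operators on $\mathcal H$. Since $F$ lies in its multiplicative domain, $\Phi$ commutes with conjugation by $F$ \cite[Sections 1.5, 1.6]{BO}.

Let $P_j^\pm$ be the image under $\Phi$ of the projection onto the span of the reduced words beginning with $\gamma_j^{\pm1}$. Then
$$
P_j^\pm\ge0,\qquad\sum_{j=1}^2(P_j^++P_j^-)\le1,\qquad\gamma_j^{-1}P_j^+\gamma_j+P_j^-=1,
$$
because the same relations hold on $L^2(F)$. Write $\tr_E(P)$ for the trace of the compression of $P$ to a finite-dimensional subspace $E$. For $P\ge0$, it increases with $E$. Taking $E=L\cap\gamma_j^{-1}L$, we find
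$$
\dim(E)=\tr_{\gamma_jE}(P_j^+)+\tr_E(P_j^-)\le\tr_L(P_j^++P_j^-).
$$
Summing over $j$ gives $e(L)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fg}(1)]
For $m\in M$, let $\Sigma(m)\subset\bP^1(\bR)$ be the finite set of lines along which $m$ fails to be locally square-integrable on $\bR^2\setminus0$. The union of all $\Sigma(m)$ is stable under $G$, and it is a finite union of $\Gamma$-orbits.

The $G$-orbit of an irrational point $\xi$ contains infinitely many $\Gamma$-orbits. Indeed, if $\xi$ is quadratic, the discriminants of the points $n^2\xi$ are unbounded; otherwise, the stabilizer of $\xi$ in $G$ is $\pm1$. Thus $\Sigma(m)\subset\bP^1(\bQ)$. As in Section~\ref{sect:boundary}, we obtain a homomorphism
$$
M\ra\cI(W),\qquad W:=M/\{m\mid\infty\notin\Sigma(m)\}.
$$
For each of the finitely many generators $m$ of $M$, the elements $\gamma\in\Gamma$ with $\infty\in\Sigma(\gamma m)$ form finitely many cosets $u^{\bZ}\gamma$. So $W$ is finitely generated over $\bC[u^{\pm1}]$, and finite-dimensional by Lemma~\ref{lemm:B}.

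The image of $M$ in $\cI(W)$ is therefore finitely presented, and the kernel is finitely generated. The kernel lies in the space of functions of degree $-1$ that are square-integrable on the unit circle. This is the unitary representation of $\SL_2(\bR)$ induced from the trivial character of the stabilizer of a ray. That stabilizer is amenable, so the representation is tempered. By Lemmas~\ref{lemm:tempered} and \ref{lemm:expanding}, the kernel is finitely presented, and hence so is $M$.
\end{proof}

\begin{prop}
\label{prop:radical}
Every finitely generated module $M$ has a finitely generated submodule $M^\circ$ such that
\begin{itemize}
\item $M/M^\circ$ is finitely presented,
\item for every subgroup $\Gamma'\subseteq\Gamma$ of finite index, every $\Gamma'$-equivariant linear map from $M^\circ$ to a tempered representation of $\Gamma'$ is zero.
\end{itemize}
\end{prop}

\begin{proof}
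Let $M^\circ$ be the intersection of all $G$-submodules of $M$ with expanding quotient. Then $M/M^\circ$ is expanding, hence finitely presented. It follows that $M^\circ$ is finitely generated.

Let $M'\subseteq M^\circ$ be the common kernel of all maps as in the statement. It is stable under $G$, because $G$ commensurates $\Gamma$. By Frobenius reciprocity, it is already the common kernel of the maps with $\Gamma'=\Gamma$. So $M^\circ/M'$ is expanding, by Lemma~\ref{lemm:tempered}. Then $M/M'$ is expanding as well, and $M'=M^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fg}(2)]
Theorem~\ref{thm:spectrum} applies to $M/M^\circ$. It thus suffices to show that no cuspidal representation $\pi$ occurs in $M^\circ$ in degree 0. Suppose that $\phi\ne0$ is a $\Gamma(N)$-invariant functional on $M^\circ$ with the eigenvalues of $\pi$, which we take to be unitary.

Let $\ell$ be a large prime, and $\Lambda$ the principal congruence subgroup of level $N$ in $\SL_2(\bZ[1/\ell])$. It is dense in $\SL_2(\bQ_\ell)$, so it acts transitively on the edges of the $(\ell+1)$-regular Bruhat--Tits tree. The group $\Gamma(N)$ is the stabilizer in $\Lambda$ of a vertex $o$. For vertices $w=go$, with $g\in\Lambda$, put $\phi_w:=g\phi$. For the remaining vertices $x$, let $\phi_x$ be the sum of the $\phi_w$ over the neighbors $w$ of $x$.

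The neighbors of $o$ form the $\Gamma(N)$-set $\bP^1(\bF_\ell)$. By \eqref{eqn:eigen} and \eqref{eqn:az},
$$
\sum_{x\in\bP^1(\bF_\ell)}\phi_x=(\ell+1+T_\ell)\phi=\ell\,|a_\ell|^2\phi .
$$
Suppose that these $\phi_x$ are all equal. Then $\phi_x=c\,\phi_o$, with $c=\ell|a_\ell|^2/(\ell+1)$. By transitivity on edges, $\phi_x=c\,\phi_w$ for every neighbor $w$ of $x$. Summing over $w$, we get $(\ell+1)\phi_x=c\,\phi_x$. Hence $c=0$ or $c=\ell+1$.

The second case is impossible for large $\ell$, since $|a_\ell|\le2\ell^{7/64}$. By \eqref{eqn:moments}, $a_\ell\ne0$ for infinitely many $\ell$. For infinitely many $\ell$, the $\phi_x$ are therefore not all equal. Projecting $m\mapsto(\phi_x(m))_x$ to the functions with sum zero, we obtain nonzero $\Gamma(N)$-equivariant maps
$$
M^\circ\ra\sigma_\ell .
$$

Fix finitely many generators of $M^\circ$ over $\Gamma(N)$, and scale each map so that the largest norm of the image of a generator is 1. Along a nonprincipal ultrafilter, these maps give a nonzero $\Gamma(N)$-equivariant map from $M^\circ$ to the Hilbert space ultraproduct of the $\sigma_\ell$. By (SC), this ultraproduct is tempered. This contradicts Proposition~\ref{prop:radical}.
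\end{proof}

\end{document}
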